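# A short proof of the minimax rates for semantic entropy, on the whole weak window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Liu determined the minimax rates for estimating the entropy of a distribution on $K$ meanings from weak pairwise equality judgments. Their lower bound rests on a long expansion of the likelihood score and needs $n\Delta^2\le n^{-\kappa}$. We give a short, elementary proof of both halves of their theorem. The main step replaces weak judgments on all pairs by constant-strength judgments on a subcritical random graph, whose components are independent. The proof works on the whole window $n\Delta^2\le c$, which answers a question they left open.

## 1. The theorem

Fix $K\ge3$ and let $\Theta$ be the simplex of distributions on $K$ meanings. Labels $Z_1,\dots,Z_n$ are drawn independently from $\theta\in\Theta$. For a pair $e=\{i,j\}$ put $W_e=\mathbf 1\{Z_i=Z_j\}$. We observe verdicts $A=(A_e)$, independent given $Z$, with
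$$A_e\mid Z\sim \mathrm{Bern}(q+\Delta W_e).$$
The channel, $0\le q<q+\Delta\le1$, is known. The target is $H(\theta)=-\sum_c\theta_c\log\theta_c$. Put
$$\delta=n\Delta^2,\qquad N=n\delta^{K-1}=n^K\Delta^{2K-2}.$$

Fix $0\le s\le K-1$ and $0<\tau<1/(K-s)$. Let $\Theta_s$ be the set of $\theta\in\Theta$ with at least $K-s$ coordinates $\ge\tau$. Let $R^*$ be the minimax squared risk for $H(\theta)$ over $\Theta_s$, with randomized estimators allowed. The rates are
$$\psi_0(x)=\min\{1,x^{-1}\},\quad \psi_1(x)=\min\{1,x^{-1}\log^2(e+x)\},\quad \psi_s(x)=\min\{1,x^{-1/s}\}\ \ (s\ge2).$$

We use the estimator of Yu and Liu [1]. Write $p_k(\theta)=\sum_c\theta_c^k$ and $p=(p_2,\dots,p_K)$. Put $X_e=(A_e-q)/\Delta$, and $X_S=\prod_{e\in S}X_e$ for an edge set $S$. Let $T_k$ be the average of $X_S$ over all $k$-vertex trees $S$ in the complete graph on $[n]$, and let $T=(T_2,\dots,T_K)$. Choose $\hat\theta\in\Theta$ minimizing the Euclidean norm $\|p(\hat\theta)-T\|$, and set $\hat H=H(\hat\theta)$. The estimator does not use $s$ or $\tau$.

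**Theorem 1.**

(i) *There is $C=C(K,s,\tau)$ such that for every $n\ge K$, every channel and every $\theta\in\Theta_s$,*
$$\mathbb E_\theta(\hat H-H(\theta))^2\le C\,\psi_s(\min\{n,N\}).$$

(ii) *Let $0<q_0\le1/2$. There is $c=c(K,s,\tau,q_0)>0$ such that*
$$R^*\ge c\,\psi_s(N)$$
*whenever $q\in[q_0,1-q_0]$, $n\ge1/q_0$ and $n\Delta^2\le q_0/4000$.*

### Previous results

The main theorem of Yu and Liu [1, Theorem 1] is part (i) for $n\ge2K$, together with part (ii) for large $n$ on each window $n\Delta^2\le n^{-\kappa}$, $0<\kappa<1$. Their lower-bound constant depends on $\kappa$. Theorem 1 contains their statement: take $n\ge(4000/q_0)^{1/\kappa}$.

As reported in [1], concurrent work obtained the rate over the whole simplex for $K=3$ on a window $n\Delta^2\le c_1$, and for $K=4$ on polynomial windows. The conclusion of [1] leaves the window $n\Delta^2\le c_1$ open in general.

To my knowledge, [1] contains the only earlier proof for general $K$. The later papers [2, 3, 4] treat other judges by the same score expansion, and their matching rates also need polynomial windows.

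### What is new

The main contribution is the proof. It also gives the larger window in (ii).

| Step | Proof in [1] | Proof here |
|---|---|---|
| Information bound | Score sweeps, motif cumulants, complex Cauchy estimates, motif pairing, Taylor remainders, concentration | The chain rule and a geometric series (§3) |
| Hard distributions | Three analytic paths with derivative bounds, one built from Chebyshev polynomials | One pair for all $s$, by the intermediate value theorem (§4) |
| Entropy from moments | A two-sided bound and localization by Rouché's theorem | A direct one-sided bound (§5) |

The only information-theoretic facts used for Theorem 1 are the chain rule for Kullback–Leibler divergence and the inequalities $2\,\mathrm{TV}^2\le\mathrm{KL}\le\chi^2$. Section 6, which Theorem 1 does not need, recovers the sharp local constant [1, Theorem 2] assuming only $n\Delta^2\to0$ in place of a polynomial window.

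Several ideas are borrowed. The replacement argument in Lemma 3 is the tensorization of the "less noisy" order of Körner and Marton [5]; see [6, Proposition 14]. Information percolation was developed for reconstruction problems by Polyanskiy and Wu [7] and by Abbe and Boix [8]. Gu and Polyanskiy [9] compare block models with a noisy reference channel. Here the method is applied to two priors with matching moments. Shifting the constant term of a polynomial is the idea of [1], formula (2) is due to Jozsa and Mitchison [10], and the overlap count in Lemma 7 appears in [2]. All of these ingredients are proved below.

## 2. Preliminaries

In §§2–5, unspecified constants depend only on $(K,s,\tau)$.

**Symmetric polynomials.** Define
$$f_\theta(t)=\prod_c(t+\theta_c)=\sum_{j=0}^K\sigma_jt^{K-j},$$
and put $\sigma_j=0$ for $j>K$. Then $\sigma_0=\sigma_1=p_1=1$, and $\sigma_j,p_j\in[0,1]$ for $j\ge1$. Newton's identities read
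$$p_j=\sum_{i=1}^{j-1}(-1)^{i-1}\sigma_i\,p_{j-i}+(-1)^{j-1}j\,\sigma_j .\tag{1}$$
In particular, $\sigma_2,\dots,\sigma_K$ are polynomials in $p$, and so are Lipschitz functions of $p\in[0,1]^{K-1}$.

**An entropy formula.** For $\theta,\theta'\in\Theta$,
$$H(\theta')-H(\theta)=\int_0^\infty\log\frac{f_{\theta'}(t)}{f_\theta(t)}\,dt.\tag{2}$$
Indeed, for $x\in[0,1]$ and $L\to\infty$,
$$\int_0^L\log(t+x)\,dt=-x\log x+(L+x)\log L+x-L+O(1/L).$$
Sum over the coordinates of each point and subtract. The terms affine in $x$ cancel, which gives (2).

**One modulus for all $s$.** Put $\omega(0)=0$ and
$$\omega(h)=\int_0^1\frac{h}{h+t^s}\,dt\qquad(h>0).$$
Since $\omega(h)$ increases and $\omega(h)/h$ decreases,
$$\omega(h')\le\max\{1,h'/h\}\,\omega(h).\tag{3}$$
Comparing integrands gives
$$\omega(h)\le\int_0^1\min\{1,h/t^s\}\,dt\le2\,\omega(h).\tag{4}$$
The middle integral equals $1$ for $h\ge1$. For $h\le1$ it equals $h$ if $s=0$, $h\log(e/h)$ if $s=1$, and $(sh^{1/s}-h)/(s-1)$ if $s\ge2$. Hence
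$$\omega(x^{-1/2})^2\asymp\psi_s(x)\qquad(x>0).\tag{5}$$

## 3. The information bound

Fix $\theta,\theta'\in\Theta$. For an observation $U$, let $D(U)$ be the Kullback–Leibler divergence of its law under $\theta$ from its law under $\theta'$. Write $\mathrm{kl}(x,y)$ for the divergence of $\mathrm{Bern}(x)$ from $\mathrm{Bern}(y)$.

**Proposition 2.** *Suppose $f_{\theta'}=f_\theta+h$ for a constant $h$. Under the hypotheses of Theorem 1(ii),*
$$D(A)\le2K^2(1728/q_0)^{K-1}\,Nh^2 .$$

Introduce a reference judge with verdicts
$$B_e\mid Z\sim\mathrm{Bern}(a+bW_e),\qquad 0<b\le a,\quad a+2b\le1 .$$
All verdicts of both judges are independent given $Z$. For Theorem 1 we need only $a=b=1/3$; other values are used in §6. Write $B_F=(B_e)_{e\in F}$ for an edge set $F$.

**Lemma 3 (thinning).** *Let $0<q<q+\Delta<1$ and $0<\eta\le1$. Suppose that*
$$\mathrm{kl}(q+\Delta x,\,q+\Delta y)\le\eta\,\mathrm{kl}(a+bx,\,a+by)\qquad\text{for all }x,y\in[0,1].\tag{6}$$
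*Then*
$$D(A)\le\sum_F\eta^{|F|}D(B_F),$$
*where $F$ ranges over the nonempty connected edge sets on $[n]$.*

*Proof.* Let the random graph $G$ contain each pair independently with probability $\eta$, independently of everything else. Put $Y_e=B_e$ if $e\in G$, and $Y_e=*$ otherwise.

Replace the $A_e$ by the $Y_e$, one pair at a time. When the turn of $e$ comes, let $R$ be the vector of current observations on all other pairs. Put $x=\mathbb P_\theta(W_e=1\mid R)$ and $y=\mathbb P_{\theta'}(W_e=1\mid R)$. Given $Z$, both $A_e$ and $Y_e$ are independent of $R$, and their laws depend only on $W_e$. The chain rule and (6) therefore give
$$\begin{aligned}D(R,A_e)&=D(R)+\mathbb E_\theta\,\mathrm{kl}(q+\Delta x,q+\Delta y)\\&\le D(R)+\eta\,\mathbb E_\theta\,\mathrm{kl}(a+bx,a+by)=D(R,Y_e).\end{aligned}$$
Hence $D(A)\le D(Y)$.

Observing $Y$ is the same as observing $(G,B_G)$. The law of $G$ does not depend on the parameter. Given $G$, the verdicts on different components are independent, because they involve disjoint sets of labels. So
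$$D(Y)=\sum_F\mathbb P(F\text{ is a component of }G)\,D(B_F),$$
and each probability is at most $\eta^{|F|}$. ∎

**Lemma 4 (one component).** *Suppose $f_{\theta'}=f_\theta+h$, and let $F$ have $m$ edges. Then $D(B_F)\le K^2h^2(8/b)^m$. If $F$ has fewer than $K$ vertices, then $D(B_F)=0$.*

*Proof.* Let $d_j=|p_j(\theta)-p_j(\theta')|$. Only $\sigma_K$ differs between the two points, and it differs by $h$. So (1) gives $d_j=0$ for $j<K$, and $d_j\le K|h|+\sum_{i<j}d_i$ for all $j$. By induction, $d_j\le2^{j-1}K|h|$.

Fix $v\in\{0,1\}^F$. The probability $\mathbb P(B_F=v\mid Z)$ is a product of $m$ factors, each equal to $a+bW_e$ or $(1-a)-bW_e$. In each factor the absolute values of the two coefficients sum to at most $1$. Expanding the product gives
$$\mathbb P_\theta(B_F=v)=\sum_{S\subseteq F}\alpha_S\,\mathbb E_\theta\prod_{e\in S}W_e,\qquad\sum_S|\alpha_S|\le1,\tag{7}$$
where the $\alpha_S$ do not depend on $\theta$.

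If the components of $S$ have $k_1,\dots,k_r\ge2$ vertices, the expectation in (7) is $\prod_ip_{k_i}(\theta)$. When $F$ has fewer than $K$ vertices, this is the same under $\theta$ and $\theta'$, so $D(B_F)=0$. In general, since $\sum_i(k_i-1)\le m$, the two products differ by at most
$$\sum_id_{k_i}\le K|h|\sum_i2^{k_i-1}\le K|h|\,2^m .$$
By (7), the two probabilities of $v$ also differ by at most $K|h|2^m$. Both are at least $b^m$, because every factor is at least $b$. Summing over the $2^m$ values of $v$,
$$D(B_F)\le\chi^2\le2^m\,\frac{(K|h|2^m)^2}{b^m}=K^2h^2(8/b)^m.\qquad∎$$

The last step is the reason for keeping noise in the reference judge. It bounds the probability of every outcome from below, however rare the meanings are.

*Proof of Proposition 2.* Take $a=b=1/3$. The hypotheses give $\Delta\le q_0/2$, so $r(1-r)\ge q_0/4$ for $r\in[q,q+\Delta]$. The $\chi^2$ bound and Pinsker's inequality give
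$$\mathrm{kl}(q+\Delta x,q+\Delta y)\le\frac{4\Delta^2}{q_0}(x-y)^2,\qquad \mathrm{kl}\Big(\frac{1+x}3,\frac{1+y}3\Big)\ge\frac29(x-y)^2 .$$
So (6) holds with $\eta=18\Delta^2/q_0\le1$.

There are at most $4^mn^{m+1}$ connected edge sets with $m$ edges. To see this, take a spanning tree of such a set. Attach each remaining edge at one of its endpoints, ending in a new leaf named after the other endpoint. The result is a tree with $m$ edges whose $m+1$ vertices have names in $[n]$, and it determines the edge set. There are at most $4^m$ tree shapes, since a depth-first traversal encodes a shape by $2m$ up or down steps.

A connected set with fewer than $K-1$ edges has fewer than $K$ vertices. Lemmas 3 and 4 now give
$$D(A)\le K^2h^2\sum_{m\ge K-1}4^mn^{m+1}\eta^m24^m=K^2h^2\,n\sum_{m\ge K-1}\Big(\frac{1728\,\delta}{q_0}\Big)^m .$$
The ratio of this series is below $1/2$, so its sum is at most twice its first term. ∎

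## 4. The lower bound

**Lemma 5 (a hard pair).** *There are $h_0,c>0$ such that for every $0<h\le h_0$ there exist $\theta,\theta'\in\Theta_s$ with*
$$f_{\theta'}=f_\theta+h\qquad\text{and}\qquad H(\theta')-H(\theta)\ge c\,\omega(h).$$

*Proof.* Since $(K-s)\tau<1$, we can fix distinct numbers $y_1,\dots,y_{K-s}>\tau$ with sum $1$. Fix $\rho>0$ such that $y_i\ge\tau+2\rho$ for all $i$, and $|y_i-y_j|\ge4\rho$ for $i\ne j$.

If $s=0$, take $\theta=y$ and $h_0=\rho^K/2$, and call all coordinates large. If $s\ge1$, define $\varepsilon>0$ by $\varepsilon^s\rho^{K-s}=2h$. Take $h_0$ so small that $s(s+1)\varepsilon\le\rho$ and $(2s+1)\varepsilon\le\tau$. Let $\theta$ have
$$\text{small coordinates }2\varepsilon,4\varepsilon,\dots,2s\varepsilon\qquad\text{and large coordinates }(1-s(s+1)\varepsilon)\,y_i .$$

Center an open interval at each coordinate, of radius $\varepsilon$ for a small coordinate and $\rho$ for a large one. These $K$ intervals are disjoint and lie in $(0,\infty)$. The $K-s$ large ones lie in $(\tau,\infty)$.

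The polynomial $Q(z)=f_\theta(-z)=\prod_c(\theta_c-z)$ has opposite signs at the two ends of each interval. At any endpoint, $|Q|$ is at least the product of the $K$ radii, which is at least $2h$. So $Q+h$ also changes sign on each interval, and has a root $\theta'_c$ there. These are all its roots, so
$$f_\theta(t)+h=\prod_c(t+\theta'_c).$$
Comparing coefficients of $t^{K-1}$ gives $\sum_c\theta'_c=1$. Thus $\theta,\theta'\in\Theta_s$.

On $[0,1]$ we have $f_\theta(t)\le C(t^s+h)$. For $s=0$ this is clear, and for $s\ge1$ it follows from $f_\theta(t)\le2^K(t+2s\varepsilon)^s$. By (2) and $\log(1+x)\ge x/(1+x)$,
$$H(\theta')-H(\theta)=\int_0^\infty\log\Big(1+\frac h{f_\theta}\Big)dt\ge\int_0^1\frac{h}{f_\theta+h}\,dt\ge\frac{\omega(h)}{C+1}.\qquad∎$$

*Proof of Theorem 1(ii).* Take the pair of Lemma 5 with $h=c_0\min\{1,N^{-1/2}\}$. By Proposition 2 we can choose $0<c_0\le\min\{1,h_0\}$, depending only on $(K,s,\tau,q_0)$, so that $D(A)\le1/2$. By Pinsker's inequality, the two laws of $A$ then satisfy $\mathrm{TV}\le1/2$.

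Let $g=H(\theta')-H(\theta)$. Every real $z$ satisfies $(z-H(\theta))^2+(z-H(\theta'))^2\ge g^2/2$. Integrate this against the minimum of the two laws, which has mass $1-\mathrm{TV}\ge1/2$. It follows that the two risks of any estimator sum to at least $g^2/4$, so $R^*\ge g^2/8$.

By Lemma 5 and (3), $g\ge c\,c_0\,\omega(\min\{1,N^{-1/2}\})$. Now (5) finishes the proof, since $\psi_s(\max\{1,N\})=\psi_s(N)$. ∎

## 5. The upper bound

**Lemma 6 (entropy from moments).** *For $\theta\in\Theta_s$ and every $\theta'\in\Theta$,*
$$|H(\theta')-H(\theta)|\le C\,\omega(\|p(\theta')-p(\theta)\|).$$

*Proof.* Write $f=f_\theta$ and $g=f_{\theta'}$. Put $d=\sum_j|\sigma_j(\theta)-\sigma_j(\theta')|$ and $h=2d/\tau^K$. The $\sigma_j$ are Lipschitz in $p$, so by (3) it suffices to prove the bound $C\omega(h)$. This is trivial if $h=0$. It is also trivial if $h\ge1$, because then $\omega(h)\ge1/2$, while $0\le H\le\log K$.

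Let $0<h<1$. Put $t_0=h^{1/s}$ if $s\ge1$, and $t_0=0$ if $s=0$. We bound the integrand of (2) on three ranges.

* For $t\ge1$ we have $|f-g|\le d\,t^{K-2}$ and $f,g\ge t^K$. So $|\log(g/f)|\le d/t^2$. This range contributes at most $d\le h/2\le\omega(h)$.

* For $t_0\le t\le1$ we have $|f-g|\le d$. Also $f\ge\tau^Kt^s$, because $\theta\in\Theta_s$. So $|g/f-1|\le h/(2t^s)\le1/2$, and $|\log(g/f)|\le h/t^s$.

* For $0<t<t_0$, both $f(t)/f(t_0)$ and $g(t)/g(t_0)$ lie in $[(t/t_0)^K,1]$, as one sees factor by factor. With the previous bound at $t_0$, this gives $|\log(g(t)/f(t))|\le1+K\log(t_0/t)$. This range contributes at most $(K+1)t_0$.

The last two ranges together contribute at most $(K+1)\int_0^1\min\{1,h/t^s\}\,dt$. By (4), this is at most $2(K+1)\omega(h)$. ∎

**Lemma 7 (moment error).** *With $M=\min\{n,N\}$, we have $\mathbb E_\theta\|T-p(\theta)\|^2\le C/M$.*

*Proof.* Given $Z$, the $X_e$ are independent, with mean $W_e\in\{0,1\}$ and $|X_e|\le1/\Delta$. So $\mathbb EX_S=p_k$ for each $k$-vertex tree $S$, and $T_k$ is unbiased.

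If two trees $S,S'$ share no vertex, then $X_S$ and $X_{S'}$ are independent. Suppose they share $j\ge1$ vertices and $\ell$ edges. The shared edges form a forest, so $\ell\le j-1$. Both $\mathbb E[X_SX_{S'}]$ and $p_k^2$ lie in $[0,\Delta^{-2\ell}]$, so
$$|\mathrm{Cov}(X_S,X_{S'})|\le\Delta^{-2\ell}\le\Delta^{-2(j-1)}.\tag{8}$$
The fraction of pairs $(S,S')$ that share $j$ vertices is at most $\binom kj(k/n)^j$. Therefore
$$\mathrm{Var}\,T_k\le\sum_{j=1}^k\binom kj\frac{k^j}{n\delta^{j-1}}\le\frac{(k+1)^k}M,$$
because $n\delta^{j-1}\ge M$ for $1\le j\le K$. Sum over $k$. ∎

*Proof of Theorem 1(i).* Let $E=\|T-p(\theta)\|$. The choice of $\hat\theta$ gives $\|p(\hat\theta)-p(\theta)\|\le2E$. By Lemma 6 and (3),
$$(\hat H-H(\theta))^2\le C\,\omega(2E)^2\le C\,(1+4ME^2)\,\omega(M^{-1/2})^2 .$$
Take expectations and apply Lemma 7 and (5). ∎

This completes the proof of Theorem 1.

The consequences in [1, Corollary 1] follow at once. Taking $s=K-1$ and $\tau=1/K$ gives the rate $\min\{1,N^{-1/(K-1)}\}$ over the whole simplex. For $q\in[q_0,1-q_0]$, uniformly consistent estimation is possible exactly when $N\to\infty$. Indeed, (i) gives sufficiency, and along any subsequence with $N$ bounded we have $\delta\to0$, so (ii) applies.

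## 6. Supplement: the sharp local constant

Choosing the reference judge close to the true one makes Lemma 3 asymptotically sharp. This gives [1, Theorem 2] without its polynomial window.

**Theorem 8.** *Fix $q\in(0,1)$ and $\theta_0\in\Theta$ with distinct positive coordinates. Put*
$$\Lambda=\int_0^\infty\frac{dt}{f_{\theta_0}(t)},\qquad J=\frac{K^K}{K!\,(q(1-q))^{K-1}} .$$
*Suppose $\delta\to0$, $N\to\infty$, $r_n\to0$ and $r_n\sqrt N\to\infty$. Over $\{\theta\in\Theta:\|\theta-\theta_0\|\le r_n\}$, both the minimax risk and the maximal risk of $\hat H$ equal $(1+o(1))\Lambda^2/(JN)$.*

*Proof.* Simple roots depend smoothly on the coefficients of a polynomial. By (1), there are therefore an open ball $U\subseteq p(\Theta)$ centered at $p(\theta_0)$ and a smooth function $\Phi$ on $U$, with bounded first and second derivatives, such that $H(\theta)=\Phi(p(\theta))$ whenever $p(\theta)\in U$.

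For the same reason, for small $|u|$ there is a smooth path $\theta(u)\in\Theta$ through $\theta_0$ with $f_{\theta(u)}=f_{\theta_0}+u$. Along it, $p_2,\dots,p_{K-1}$ are constant and $|dp_K/du|=K$. By (2), $\zeta(u)=H(\theta(u))$ has $\zeta'(0)=\Lambda$. Hence $|\partial\Phi/\partial p_K|=\Lambda/K$ at $p(\theta_0)$.

*Lower bound.* Take $a=q$ and fix a small $b>0$. Let $\gamma_b$ be the ratio of the maximum to the minimum of $r(1-r)$ on $[q,q+b]$. By Taylor's theorem,
$$\mathrm{kl}(x,y)=\frac{(x-y)^2}{2\xi(1-\xi)}$$
for some $\xi$ between $x$ and $y$. So for large $n$, (6) holds with $\eta=\gamma_b\Delta^2/b^2\le1$.

Apply Lemmas 3 and 4 to $\theta(u)$ and $\theta(u+h)$, multiply by $2/h^2$, and let $h\to0$. All the laws are positive and smooth in $u$ on finite sets. So the Fisher informations $I(u)$ of $A$ and $I_F(u)$ of $B_F$ satisfy
$$I(u)\le\sum_F\eta^{|F|}I_F(u),\qquad I_F(u)\le2K^2(8/b)^{|F|},$$
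and $I_F=0$ if $F$ has fewer than $K$ vertices. By the count in §3, the sets with at least $K$ edges contribute $O_b(n\delta^K)=o(N)$.

What remains are the trees on $K$ vertices, of which there are at most $n^KK^{K-2}/K!$ by Cayley's formula. For such a tree, only the term $S=F$ of (7) depends on $u$. So $|\partial_u\mathbb P(B_F=v)|=Kb^{K-1}$, and
$$I_F(u)=K^2b^{2K-2}\sum_v\frac1{\mathbb P(B_F=v)}\le K^2b^{2K-2}\Big(\frac1q+\frac1{1-q-b}\Big)^{K-1}.$$
Letting $n\to\infty$ and then $b\to0$ gives $\sup_uI(u)\le(J+o(1))N$.

The van Trees inequality [11], with the prior density $\mu(u)=w^{-1}\cos^2(\pi u/2w)$ on $[-w,w]$, states that every estimator of $\zeta(u)$ has Bayes risk at least
$$\frac{(\int\zeta'\mu\,du)^2}{\int I\mu\,du+\pi^2/w^2}.$$
Take $w$ to be a small constant multiple of $r_n$, so that the path stays within distance $r_n$ of $\theta_0$. The numerator tends to $\Lambda^2$, and $w^{-2}=o(N)$. This proves the lower bound.

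*Upper bound.* The following moment estimates are uniform in $\theta$. By (8), pairs of trees sharing $j\ge1$ vertices and $\ell$ edges contribute $O(\delta^{K-j}\Delta^{2(j-1-\ell)})$ to $N\,\mathrm{Var}\,T_k$. This tends to zero unless $j=K$ and $\ell=K-1$, that is, unless $k=K$ and the two trees coincide. Since $\mathbb E[(A_e-q)^2\mid Z]=q(1-q)+O(\Delta)$, each $K$-vertex tree has $\mathrm{Var}\,X_S\sim(q(1-q)/\Delta^2)^{K-1}$. Dividing by the number of trees gives
$$N\,\mathrm{Var}\,T_K\to K^2/J,\qquad N\,\mathrm{Var}\,T_k\to0\quad(k<K).\tag{9}$$

Next, $\mathbb E(T_k-p_k)^4$ is the average of $\mathbb E\prod_{i=1}^4(X_{S_i}-p_k)$ over quadruples of trees. Let $S_i$ share $j_i$ vertices with the union of the other three. The term vanishes if some $j_i=0$. Otherwise $S_i$ has at most $j_i-1$ shared edges, and each unshared edge has conditional mean $0$ or $1$. So the term is at most $16\prod_i\Delta^{-(j_i-1)}$ in absolute value.

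The union of the four trees has at most $4k-\sum_ij_i/2$ vertices. So the quadruples with given $(j_i)$ form a fraction $O(n^{-\sum_ij_i/2})$ of all quadruples. Their contribution is
$$O\Big(\prod_{i=1}^4(n\delta^{j_i-1})^{-1/2}\Big)=O(N^{-2}).$$
Hence $\mathbb E\|T-p(\theta)\|^4=O(N^{-2})$.

Finally, for large $n$ and $\|\theta-\theta_0\|\le r_n$,
$$\hat H-H(\theta)=\nabla\Phi(p(\theta))\cdot(T-p(\theta))+O(\|T-p(\theta)\|^2).$$
If $T\in U$, then $\hat H=\Phi(T)$, and this is Taylor's theorem. If $T\notin U$, it holds because $\hat H$ is bounded and $\|T-p(\theta)\|$ is bounded away from zero. The remainder has second moment $O(N^{-2})$. By (9), the linear term has second moment
$$(1+o(1))\,\frac{\Lambda^2}{K^2}\cdot\frac{K^2}{JN}.$$
This matches the lower bound. ∎
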